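\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\gdot}{\dot{\gamma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact Herschel-Bulkley law of mean-field elastoplastic models\\
with fat-tailed noise and stress-dependent yielding rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the low strain rate limit of the mean-field elastoplastic model in which
mechanical kicks are distributed as $|\xi|^{-1-\mu}$, with $0<\mu<2$, and a block
that exceeds its threshold by $y$ yields at a rate $\lambda\simeq y^\eta$.
Existing scaling arguments disagree on whether $\eta$ affects the exponent of the
flowcurve, $\gdot\propto(\Sigma-\Sigma_c)^\beta$, when the noise has fat tails.
We prove that it does, and that $\beta=\max(\mu,1)+\eta$.
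For $\beta>1$ we also obtain the amplitude, whose whole dependence on the yielding
rule is a ratio of Gamma functions.
For Eshelby noise ($\mu=1$), any $\eta>0$ removes the logarithmic correction found
with uniform rates, and square-root rates give $\beta=3/2$.
The proof combines exact sum rules with an identity that trades the stress-dependent
rate for a sharp threshold at a random position.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An amorphous solid flows when the applied stress $\Sigma$ exceeds a critical value
$\Sigma_c$, and its strain rate then grows as $\gdot\propto(\Sigma-\Sigma_c)^\beta$.
Measured values of $\beta$ are widely scattered~\cite{Bonn}, so it is important to
know which ingredients of a model fix this exponent~\cite{Nicolas}.
Most analytical answers come from mean-field models, where the plastic events of the
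rest of the sample act on each block as a mechanical noise.
H\'ebraud and Lequeux (HL) took this noise to be Gaussian and found
$\beta=2$~\cite{HL}.
Long-range elasticity produces instead kicks with a density
$|\xi|^{-1-\mu}$~\cite{LC,LW16}, with $\mu=1$ for the Eshelby kernel.
For this model, which remains a reference description of the
transition~\cite{Jocteur}, Lin and Wyart found $\beta=\mu$ for $1<\mu<2$, $\beta=1$
with a logarithmic correction for $\mu=1$, and $\beta=1$ for $\mu<1$~\cite{LW18}.

These results assume that all unstable blocks yield at the same rate.
Ferrero and Jagla~\cite{FJ} introduced ``progressive'' rates, which grow as a power
$\eta$ of the stress excess, with $\eta=1/2$ representing a smooth disorder
potential. They observed that $\beta$ increases by $1/2$ in two-dimensional
simulations (see also Ref.~\cite{FJprl}), and gave a scaling derivation of
$\beta=2+\eta$ for the HL model.
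For a noise with Hurst exponent $H=1/\mu$ they proposed
\begin{equation}\label{eq:proposal}
\beta=1/H+\eta ,
\end{equation}
a relation obtained by dimensional analysis of a stochastically driven
Prandtl-Tomlinson particle~\cite{Jagla,FAJ}.
Lin and Wyart had argued for the opposite conclusion (Ref.~\cite{LW18}, Sec.~VII).
With fat tails a block typically crosses its threshold by a kick of order one, so they
expected the behavior of the rate near the threshold to be irrelevant, and regarded
its effect in HL-type models as an artefact of the Gaussian noise.
To our knowledge neither statement has been proved, and the amplitude of the flowcurve
is not known for fat-tailed noise.

In this work we settle the question for the self-consistent mean-field model, for all
$0<\mu<2$ and $\eta\ge0$.
We prove Eq.~(\ref{eq:proposal}) for $\mu\ge1$, show that it is replaced by
$\beta=1+\eta$ for $\mu<1$, and go beyond the exponent by computing the leading term
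of the flowcurve exactly.
The main argument is given in Sec.~\ref{sec:results}, and the auxiliary statements are
proved in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and driving protocols}\label{sec:model}

Each block carries a stress $\sigma$. The shear modulus and the local threshold are set
to one. We call $x=1-\sigma$ the distance to the threshold and $y=-x$ the stress
excess. The stress distribution obeys
\begin{equation}\label{eq:master}
\partial_tP=-\gdot\,\partial_\sigma P
+J\!\int\![P(\sigma-\xi)-P(\sigma)]\,w(\xi)\,d\xi-\lambda(y)P+J\delta(\sigma),
\qquad J=\int\!\lambda P\,d\sigma ,
\end{equation}
where $J$ is the plastic activity and the integral over $\xi$ is a principal value.
The density of kicks is
\begin{equation}
w(\xi)=A\,f(|\xi|)\,|\xi|^{-1-\mu},\qquad A>0,\quad 0<\mu<2 .
\end{equation}
The cutoff $f\ge0$ is continuously differentiable on $[0,R]$, has $f(0)=1$, and
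vanishes beyond the largest kick $R$.
The rate $\lambda$ is any finite nondecreasing function that vanishes for $y\le0$ and
satisfies
\begin{equation}
\lambda(y)\simeq y^\eta\quad (y\to0^+),\qquad \eta\ge0 .
\end{equation}
Throughout, $\simeq$ means that the ratio of the two sides tends to one.
When $\lambda$ is a step function this is the model of Ref.~\cite{LW18}, where $J$
itself is called the strain rate.

\subsection{Finite strain rate}

At constant $J>0$ we measure time by $s=Jt$.
Equation~(\ref{eq:master}) then describes a block with stress
\begin{equation}
X_s=vs+N_s,\qquad v=\gdot/J,
\end{equation}
where $N$ is the symmetric L\'evy process with jump density $w$.
The block yields at rate $\lambda(X_s-1)/J$, at a random time $\zeta$, and restarts from
zero. By a steady state we mean the stationary law of this process, with $J$ chosen
self-consistently. That law is the mean time spent at each stress during one cycle,
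divided by $\E\zeta$, and self-consistency requires $\E\zeta=1$.
Steady-state averages are therefore
\begin{equation}\label{eq:average}
\av{h(x)}=\E\int_0^\zeta h(1-X_s)\,ds ,
\end{equation}
and the flowcurve is $\Sigma(\gdot)=\av{\sigma}$.

\subsection{Quasistatic limit}

When $\gdot\to0$ a block yields as soon as it crosses the threshold.
Let $\tau_x$ be the first time at which $X$ exceeds $x$, and let $v_c$ be the drift for
which $\E\tau_1=1$. At this drift we define
\begin{equation}
T(x)=\E\tau_x ,
\end{equation}
so that $T(1)=1$ and $T(x)=0$ for $x\le0$.
We write $\av{\cdot}_c$ for the average (\ref{eq:average}) with $v=v_c$ and
$\zeta=\tau_1$, and $\Sigma_c=\av{\sigma}_c$.
Table~\ref{tab:constants} defines four constants $\nu,\theta,\alpha,c$.
Here $\theta$ coincides with the pseudogap exponent of Ref.~\cite{LW16}.
None of these objects depends on $\lambda$.

\begin{table}[h]
\caption{Constants that characterize the quasistatic limit.}\label{tab:constants}
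\begin{tabular}{l|cccc}
\hline\hline
Noise & $\nu=\max(\mu,1)$ & $\theta$ & $\alpha=\nu-\theta$ & $c$\\ \hline
$1<\mu<2$ & $\mu$ & $\mu/2$ & $\mu/2$ & $\pi A/[\Gamma(1+\mu)\sin(\pi\mu/2)]$\\
$\mu=1$ & $1$ & $\pi^{-1}\arctan(\pi A/v_c)$ & $1-\theta$ & $(v_c^2+\pi^2A^2)^{1/2}$\\
$0<\mu<1$ & $1$ & $0$ & $1$ & $v_c$\\
\hline\hline
\end{tabular}
\end{table}

We also need the generator of $x$ at the critical drift, and a function $g$ that vanishes
for $y\le0$:
\begin{equation}\label{eq:Lg}
Lh(x)=-v_ch'(x)+\int[h(x-\xi)-h(x)]\,w(\xi)\,d\xi,\qquad
g(y)=1+\int_0^\infty T(u)\,w(u+y)\,du\quad(y>0).
\end{equation}
The following properties are proved in Appendices~\ref{ap:free}--\ref{ap:steady}.

\begin{itemize}
\item[(P1)] The drift $v_c$ exists and is unique. $T$ is continuous, and on $(0,\infty)$
it has a continuous derivative $T'>0$. As distributions on the whole line,
$LT(x)=-1+g(-x)$.

\item[(P2)] There is a constant $c_T>0$ such that, for $u\to0^+$,
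\begin{equation}\label{eq:edge}
T(u)\simeq\frac{c_T\,u^{\alpha}}{\Gamma(1+\alpha)},\qquad
g(u)\simeq\frac{c\,c_T\,u^{-\theta}}{\Gamma(1-\theta)} .
\end{equation}

\item[(P3)] For each $\gdot>0$ there is exactly one steady state, and its density is
locally bounded on $\sigma>0$. As $\gdot\to0$, $\Delta v\equiv v-v_c\ge0$ tends to zero,
$\Sigma\to\Sigma_c$ and $\av{T}\to\av{T}_c$.
The average $\av{T'(x+b)}$ is uniformly bounded for small $\gdot$ and $0\le b\le1$, and
it tends to $\av{T'}_c$ when $\gdot$ and $b$ both tend to zero.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}\label{sec:results}

\subsection{Flowcurves}

Define
\begin{equation}\label{eq:beta}
\beta=\max(\mu,1)+\eta=\alpha+\theta+\eta,\qquad
\chi=T'(1)\,\frac{\av{T}_c}{\av{T'}_c}.
\end{equation}
By (P1) and (P3), $\chi$ is finite and positive. It is a purely quasistatic quantity.

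\medskip
\noindent\textbf{Main result.} \emph{Let $0<\mu<2$, $\eta\ge0$ and $\gdot\to0$.}

\emph{(i) If $\beta>1$, that is, if $\eta>0$ or $\mu>1$, then}
\begin{equation}\label{eq:main}
\boxed{\;\Sigma-\Sigma_c\simeq\chi\,\Lambda\left(\frac{c\,\gdot}{v_c}\right)^{1/\beta},
\qquad
\Lambda=\beta^{\nu/\beta}\,
\frac{\Gamma(1+1/\beta)\,\Gamma(1-1/\beta)}
{\Gamma(1-\alpha/\beta)\,\Gamma(1-\theta/\beta)}\;}
\end{equation}

\emph{(ii) If $\mu=1$ and $\eta=0$, then}
\begin{equation}\label{eq:log}
\Sigma-\Sigma_c\simeq\frac{\chi A}{v_c}\,\gdot\,\ln\frac1\gdot .
\end{equation}

\emph{(iii) If $\mu<1$ and $\eta=0$, then $(\Sigma-\Sigma_c)/\gdot$ stays between two
positive constants.}
\medskip

For $\eta=0$ the exponents and the logarithm are those predicted in Ref.~\cite{LW18}.
The rest of this section proves (i)--(iii).

\subsection{Exact sum rules}

Let $h(x)$ be smooth, with $h$, $h'$ and $h''$ of polynomial growth.
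Since $\zeta$ has an exponential tail (Appendix~\ref{ap:steady}), Dynkin's formula applies
over one cycle. It gives the weak form of Eq.~(\ref{eq:master}),
\begin{equation}\label{eq:weak}
\Delta v\av{h'}=h(1)+\av{Lh}-\av{\lambda h}/J .
\end{equation}
The choices $h=1$ and $h=x$ give
\begin{equation}\label{eq:moments}
\av{\lambda}=J,\qquad \av{y\lambda}=(v-1)J .
\end{equation}

We now take $h(x)=T(x+b)$ with $0\le b\le1$. This is the quasistatic lifetime of a block
whose threshold has been raised by $b$.
It is not smooth, but we may apply Eq.~(\ref{eq:weak}) to its mollifications and pass to the
limit. Indeed, the singularities of $T'$ and $g$ are integrable and lie where the density is
bounded, and the tails are controlled by Eqs.~(\ref{eq:growth}) and (\ref{eq:bounds}) below.
Using (P1) we obtain
\begin{equation}\label{eq:rule1}
\Delta v\av{T'(x+b)}=T(1+b)-T(1)+\av{g(y-b)-\frac{\lambda(y)}{J}\,T(b-y)} .
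\end{equation}
For $b=0$ the product $\lambda T$ vanishes, so that
\begin{equation}\label{eq:rule0}
\Delta v\av{T'}=\av{g}.
\end{equation}

Next we take $h(x)=\int_0^xT$ and put $G(y)=\int_0^yg$.
Since $L$ commutes with differentiation, (P1) gives $Lh=C_0-x-G(y)$ with a constant $C_0$.
Again $\lambda h=0$, and Eq.~(\ref{eq:weak}) becomes
\begin{equation}\label{eq:rule2}
\Sigma=\Sigma_0+\Delta v\av{T}+\av{G},
\end{equation}
where $\Sigma_0=1-C_0-h(1)$ does not depend on $\gdot$.
We will see that the last two terms vanish as $\gdot\to0$, so $\Sigma_0=\Sigma_c$.
Equations~(\ref{eq:rule1})--(\ref{eq:rule2}) hold at every strain rate.

\subsection{Progressive rates as a random threshold}

The last average in Eq.~(\ref{eq:rule1}) involves the unknown distribution of unstable blocks.
We can eliminate it by averaging over $b$ with a weight for which its two terms cancel at each
$y$. The following property, proved in Appendix~\ref{ap:V}, provides that weight.
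We write $(u)_+^a$ for $u^a$ if $u>0$, and for zero otherwise.

\begin{itemize}
\item[(P4)] Let $\theta+\eta>0$. There is a positive random variable $V$ such that, for almost
every $y>0$,
\begin{equation}\label{eq:identity}
\frac{\E(y-V)_+^{-\theta}}{\Gamma(1-\theta)}
=y^\eta\,\frac{\E(V-y)_+^{\alpha}}{\Gamma(1+\alpha)} .
\end{equation}
It has a density $p$ with tail
\begin{equation}\label{eq:tail}
p(u)\simeq\frac{\Gamma(1+\beta)}{\Gamma(1-\theta)\,\Gamma(\theta+\eta)}\,u^{-1-\beta}
\qquad(u\to\infty),
\end{equation}
and if $\beta>1$ its mean is $\E V=\Lambda$.
\end{itemize}

\subsection{The limit of small strain rate}

Cases (i) and (ii) are exactly those with $\theta+\eta>0$, and we treat them together.
By (P3), $J\simeq\gdot/v_c$.
Let $\ell$ be a stress scale with $\ell^\beta$ of order $J$, and let
$p_\ell(b)=p(b/\ell)/\ell$. We multiply Eq.~(\ref{eq:rule1}) by $p_\ell(b)$ and integrate:
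\begin{equation}\label{eq:averaged}
\Delta v\int_0^1\av{T'(x+b)}p_\ell\,db=\int_0^1[T(1+b)-T(1)]\,p_\ell\,db
+\av{F-\lambda K/J},
\end{equation}
where
\begin{equation}
F(y)=\int_0^1g(y-b)\,p_\ell(b)\,db,\qquad K(y)=\int_0^1T(b-y)\,p_\ell(b)\,db .
\end{equation}
We will use repeatedly that, by Eq.~(\ref{eq:tail}),
\begin{equation}\label{eq:ptail}
p_\ell(b)\le C\ell^\beta b^{-1-\beta}\quad\text{when $b/\ell$ is large.}
\end{equation}

The weight $p_\ell$ concentrates at $b=0$. By (P3), the integral on the left of
Eq.~(\ref{eq:averaged}) therefore tends to $\av{T'}_c$.
For the first term on the right, (P4) gives
\begin{equation}\label{eq:I}
I(\ell)\equiv\int_0^1b\,p_\ell\,db\simeq
\begin{cases}
\Lambda\ell & \text{in case (i)},\\[2pt]
\pi^{-1}\sin(\pi\theta)\,\ell\ln(1/\ell) & \text{in case (ii)}.
\end{cases}
\end{equation}
In both cases $\ell^\beta=o(I)$. Values of $b$ above any fixed positive number contribute only
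$O(\ell^\beta)$, so this term is $\simeq T'(1)I(\ell)$.

It remains to bound the last term. Fix a small $\epsilon>0$. Choose $y_1<1$ so that on
$(0,y_1]$ the functions $T$, $g$ and $\lambda$ equal their power laws up to a factor in
$[1-\epsilon,1+\epsilon]$. We denote any such factor by $(1\pm\epsilon)$, and allow the
constants in this paragraph to depend on $y_1$.
Put $B(y)=c_T\,\E(\ell V-y)_+^\alpha/\Gamma(1+\alpha)$.
For almost every $y$ in $(0,y_1]$, and uniformly in $y$,
\begin{equation}\label{eq:FK}
F(y)=(1\pm\epsilon)\,c\,\ell^{-\beta}y^\eta B(y),\qquad
K(y)=(1\pm\epsilon)\,B(y)+O(\ell^\beta).
\end{equation}
The first relation is Eq.~(\ref{eq:edge}) combined with Eq.~(\ref{eq:identity}) at $y/\ell$.
For the second we use Eq.~(\ref{eq:edge}) when $b\le y_1$. The range $b>y_1$ contributes
$O(\ell^\beta)$ to both $K$ and $B$, by Eq.~(\ref{eq:ptail}) and because $\alpha<\beta$.
Now choose $\ell=\ell_\pm$, with
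\begin{equation}
\ell_+^\beta=(1+4\epsilon)\,cJ,\qquad \ell_-^\beta=(1-4\epsilon)\,cJ .
\end{equation}
Then the coefficient of $B$ in $F-\lambda K/J$ has a definite sign, and
\begin{equation}\label{eq:sign}
F-\lambda K/J\le C\lambda\quad\text{for }\ell_+,\qquad
F-\lambda K/J\ge-C\lambda\quad\text{for }\ell_- .
\end{equation}
These inequalities also hold for $y>y_1$.
There $K=O(\ell^\beta)=O(J)$ and $\lambda\ge\lambda(y_1)>0$.
Moreover $F=O(1)$, because $g$ is bounded away from its integrable singularity, and $p_\ell$ is
bounded near $b=y$. For $y\le0$ both $F$ and $\lambda$ vanish.

Since $\av{\lambda}=J=o(I)$, Eq.~(\ref{eq:averaged}) now gives
\begin{equation}
[1-o(1)]\,T'(1)\,I(\ell_-)\le\Delta v\av{T'}_c\le[1+o(1)]\,T'(1)\,I(\ell_+).
\end{equation}
Letting first $\gdot\to0$ and then $\epsilon\to0$,
\begin{equation}\label{eq:dv}
\Delta v\simeq\frac{T'(1)}{\av{T'}_c}\;I\big((cJ)^{1/\beta}\big).
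\end{equation}

Finally, $\av{G}$ is negligible in Eq.~(\ref{eq:rule2}).
By (P2), $G(y)\le Cy\,g(y)$ for $0<y\le1$. By Eq.~(\ref{eq:rule0}), the range $y\le y_1$ then
contributes at most $Cy_1\Delta v$, with $C$ independent of $y_1$.
For $y>y_1$, $G$ is bounded by a multiple of $y\lambda$, whose average is $O(J)=o(\Delta v)$ by
Eq.~(\ref{eq:moments}). Since $y_1$ can be taken arbitrarily small, $\av{G}=o(\Delta v)$ and
$\Sigma-\Sigma_c\simeq\av{T}_c\Delta v$.
With Eqs.~(\ref{eq:I}) and (\ref{eq:dv}) this proves (i). It also proves (ii), because
$c\sin\pi\theta=\pi A$ at $\mu=1$.

In case (iii) we have $1\le g\le C$ and $\lambda\ge1$ for $y>0$.
Equation~(\ref{eq:moments}) then shows that $\av{g}$ and $\av{G}$ are $O(J)$.
By Markov's inequality it also shows that at least half of $\av{\lambda}$ comes from $y<2v$, so
$\av{g}\ge J/[2\lambda(2v)]$. Equations~(\ref{eq:rule0}) and (\ref{eq:rule2}) complete the proof.

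%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

\subsection{Why large kicks do not erase the yielding rule}

The following heuristic picture, which plays no role in the proof, shows where the expectation of
Ref.~\cite{LW18} fails for $\mu\ge1$.
Most blocks do cross the threshold by a finite amount. These blocks yield almost at once on the
scale of their lifetime, and hardly change the stress.
A small fraction, of order $\ell^{1-\alpha}$, lands within a distance $\ell$ of the threshold.
The noise can bring them back before they yield if the time $\ell^\mu/J$ needed to move by $\ell$ is
shorter than the waiting time $\ell^{-\eta}$, which sets $\ell^\beta\sim J$.
Each rescued block gains a mean lifetime $T(\ell)\sim\ell^\alpha$.
The total effect is of order $\ell$, which dominates $\gdot$ whenever $\beta>1$.

\subsection{Relations among exponents}

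Table~\ref{tab:beta} lists some particular cases.
The column $\mu=3/2$ corresponds to the value $H\approx2/3$ measured in two dimensions in
Ref.~\cite{FJ}. The exponents $3/2$ and $2$ observed there are thus exact for a mean-field model with
independent kicks of that index. The corresponding amplitudes are $\Lambda=2/\sqrt3$ and
$\Lambda=2^{-1/4}\pi/\Gamma(5/8)^2$.

\begin{table}[h]
\caption{The flowcurve exponent $\beta$ according to Eq.~(\ref{eq:beta}).}\label{tab:beta}
\begin{tabular}{l|cccc}
\hline\hline
Rate & $\mu<1$ & $\mu=1$ & $\mu=3/2$ & $\mu\to2$\\ \hline
Uniform ($\eta=0$) & $1$ & $1$, with a logarithm & $3/2$ & $2$\\
Progressive ($\eta=1/2$) & $3/2$ & $3/2$ & $2$ & $5/2$\\
\hline\hline
\end{tabular}
\end{table}

The form $\beta=\alpha+\theta+\eta$ separates a static part from a dynamical one.
The static part contains two exponents, the pseudogap exponent $\theta$ and the lifetime exponent
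$\alpha$. The relation $\beta=2\theta$ noted in Ref.~\cite{FJ} for uniform rates requires
$\alpha=\theta$, and so holds only for $\mu>1$.
For Eshelby noise $\theta<1/2$ depends on $A/v_c$. It enters the amplitude but not $\beta$.

\subsection{Relation to other first-passage problems}

Replacing an imperfectly monitored barrier by a displaced sharp one is a known idea for processes
observed on a time grid~\cite{BGK,BI}.
For observation at a constant Poisson rate, which corresponds to $\eta=0$, Albrecher and Ivanovs found
exact identities with a random displacement~\cite{AI}.
Equation~(\ref{eq:identity}) supplies the displacement when the rate depends on the position.

Two limits check the formula for $\Lambda$.
For $\eta=0$ and $1<\mu<2$ it reduces to $1/\sin(\pi/\mu)$. By Eq.~(\ref{eq:spitzer}) this is the mean
maximum of a standard symmetric stable process over a unit-rate exponential time, as one expects from
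Ref.~\cite{AI}.
For $\mu\to2$ it becomes $\beta^{2/\beta}\Gamma(1+1/\beta)/\Gamma(1-1/\beta)$.
This is the extrapolation length $-h(0)/h'(0)$ of the decaying Bessel solution
$h=\sqrt y\,K_{1/\beta}(2y^{\beta/2}/\beta)$ of $h''=y^\eta h$, the equation used in Ref.~\cite{FJ} for
the HL model.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}

We have proved that the mean-field elastoplastic model with fat-tailed noise has the flowcurve exponent
$\beta=\max(\mu,1)+\eta$. The local yielding rule therefore shifts $\beta$ by exactly $\eta$ for every
noise index $0<\mu<2$.
For $\beta>1$ the leading term of the flowcurve is Eq.~(\ref{eq:main}). It depends on the rate only
through its behavior at the threshold, and the remaining constants are quasistatic.

The result concerns steady states of Eq.~(\ref{eq:master}), with independent kicks and a one-sided
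threshold. It does not decide whether a finite-dimensional lattice is described by this equation, nor
with which effective $\mu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

\subsection{The free walk}\label{ap:free}

Here $v>0$ is arbitrary, and $\theta$ and $\alpha$ are given by Table~\ref{tab:constants} with $v$ in
place of $v_c$. We have $\E e^{-zX_s}=e^{-s\psi(z)}$, with
\begin{equation}
\psi(z)=vz+2\int_0^R(1-\cosh z\xi)\,w(\xi)\,d\xi .
\end{equation}
Take any $z_0>0$ so small that $\psi(2z_0)>0$. On the line $z=z_0+iq$ we then have
$\mathrm{Re}\,\psi(z)\ge\psi(z_0)>0$.

To find the behavior of $\psi'(z)=v-2\int_0^R\xi w\sinh z\xi\,d\xi$ as $q\to+\infty$, we replace the
integrand by $iA\xi^{-\mu}\sin q\xi$.
The difference consists of $\cos q\xi$ and $\sin q\xi$ multiplied by functions that are $O(\xi^{1-\mu})$
and have derivatives $O(\xi^{-\mu})$.
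Splitting at $\xi=1/q$ and integrating by parts, its integral is $O(q^{\mu-2}+q^{-1}\ln q)$.
Extending the main term to $\xi=\infty$ costs $O(1/q)$.
With $D=\pi A/[\Gamma(1+\mu)\sin(\pi\mu/2)]$ we obtain the first of the following relations, and the
second follows by integration:
\begin{equation}
\psi'=v-i\mu Dq^{\mu-1}+O(q^{\mu-2}+q^{-1}\ln q),\qquad
\psi=ivq+Dq^\mu+O(q^{\mu-1}+\ln^2q).
\end{equation}
Hence, for some $\epsilon_0\in(0,1)$ and locally uniformly in $v$,
\begin{equation}\label{eq:psi}
1/\psi=O(q^{-\nu}),\qquad \arg\psi\to\pi(\nu/2-\theta),\qquad
\psi'/\psi=\nu/z+O(q^{-1-\epsilon_0}).
\end{equation}
Negative $q$ follow by complex conjugation.

Consider the measures
\begin{equation}
r(d\sigma)=\int_0^\infty\Prob(X_s\in d\sigma)\,ds,\qquad
k(d\sigma)=\sigma\int_0^\infty\Prob(X_s\in d\sigma)\,\frac{ds}{s}.
\end{equation}
By the Cauchy-Schwarz inequality, $\sigma r$ and $k$ have finite total variation when weighted by
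$e^{-z_0\sigma}$. Their two-sided Laplace transforms are $\psi'/\psi^2$ and $\psi'/\psi$.
The first is integrable in $q$. Therefore $r$ has a density on $\sigma>0$ with
\begin{equation}\label{eq:r}
r(\sigma)\le Ce^{z_0\sigma}/\sigma ,
\end{equation}
locally uniformly in $v$. Inverting the second, $k$ has the density
\begin{equation}
k(\sigma)=\nu\,\Theta(\sigma)+k_0(\sigma),\qquad
k_0(\sigma)=\frac1{2\pi i}\int_{z_0-i\infty}^{z_0+i\infty}e^{z\sigma}
\left(\frac{\psi'}{\psi}-\frac\nu z\right)dz ,
\end{equation}
where $\Theta$ is the step function.
By Eq.~(\ref{eq:psi}), $k_0$ is $O(e^{z_0\sigma})$ and locally H\"older continuous with exponent
$\epsilon_0$. At $\sigma=0$ the integrand is the derivative of $\ln\psi-\nu\ln z$, so
$k_0(0)=(\nu/2-\theta)-\nu/2=-\theta$. Thus
\begin{equation}\label{eq:k}
k(\sigma)=\alpha+O(\sigma^{\epsilon_0})\qquad(\sigma\to0^+).
\end{equation}

\subsection{The quasistatic lifetime: proof of (P1) and (P2)}\label{ap:T}

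We first keep $v$ arbitrary in $T(x)=\E\tau_x$.
Since $\Prob(X_s>0)\ge1/2$, Blumenthal's zero-one law gives $T(0)=0$.
Wald's identity gives $x/v\le T(x)\le(x+R)/v$ for $x>0$.
With $\overline X_s=\sup_{u\le s}X_u$ we have $T(x)=\int_0^\infty\Prob(\overline X_s\le x)\,ds$.
Spitzer's formula for L\'evy processes (Ref.~\cite{Sato}, Sec.~45) states that, for $\rho,z>0$,
\begin{equation}\label{eq:spitzer}
\rho\int_0^\infty e^{-\rho s}\,\E e^{-z\overline X_s}\,ds
=\exp\int_0^\infty e^{-\rho s}\,\E\big[e^{-zX_s}-1;\,X_s>0\big]\frac{ds}{s}.
\end{equation}
We take the logarithmic derivative in $z$ and let $\rho\to0$ by monotone convergence. This gives
$\int xe^{-zx}dT=\int e^{-zx}dT\int_0^\infty e^{-z\sigma}k(\sigma)\,d\sigma$. Hence $dT$ has a density, and
\begin{equation}\label{eq:convolution}
xT'(x)=\int_0^xk(x-u)\,T'(u)\,du .
\end{equation}
On $(0,\infty)$ the function $k$ is nonnegative and continuous, and it is bounded near zero. So $T'$ is
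continuous for $x>0$, and for every small $z_0>0$
\begin{equation}\label{eq:growth}
T'(x)=O(e^{z_0x})\qquad(x\to\infty).
\end{equation}
By Eq.~(\ref{eq:k}), $xT'/T=\alpha+O(x^{\epsilon_0})$. Integration gives the first relation in
Eq.~(\ref{eq:edge}). In particular $T'>0$ near the origin. A first zero of $T'$ would contradict
Eq.~(\ref{eq:convolution}), so $T'>0$ everywhere.

We can now fix $v_c$. Since $T$ is continuous in $x$, $\overline X_s$ has no atom at $1$ for almost every $s$.
By dominated convergence, $\E\tau_1$ is then continuous in $v$.
Along each path $\tau_1$ is nonincreasing in $v$. For $v<v'$ it is strictly smaller at $v'$ whenever $|N|$ stays
small enough up to time $1/v$. This has positive probability, as one sees by suppressing the jumps above a small
size and applying Kolmogorov's inequality to the rest.
So $\E\tau_1$ is strictly decreasing, and the Wald bounds give a unique $v_c$. From now on $T$ refers to $v=v_c$.

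The Markov property gives $T(x)=\E\min(s,\tau_x)+\E[T(x-X_s);\tau_x>s]$.
For $x\ge x_0>0$ and $s\to0$, Kolmogorov's inequality gives $\Prob(\tau_x\le s)=O(s)$.
By the strong Markov property,
\begin{equation}
\E[T(x-X_s);\tau_x\le s]\le\Prob(\tau_x\le s)\,\sup_{u\le s}\E\,T(-X_u)=o(s).
\end{equation}
Thus $[\E\,T(x-X_s)-T(x)]/s\to-1$ uniformly for $x\ge x_0$, and $LT=-1$ on $x>0$.
On $x<0$, Eq.~(\ref{eq:Lg}) gives directly $LT=g(-x)-1$.

For $\mu\ge1$ we have $\theta=\mu-\alpha>0$. Substituting $u=yt$ in Eq.~(\ref{eq:Lg}),
\begin{equation}
g(y)\simeq\frac{c_TA\,y^{-\theta}}{\Gamma(1+\alpha)}\int_0^\infty\frac{t^\alpha\,dt}{(1+t)^{1+\mu}}
=\frac{c_TA\,\Gamma(\theta)}{\Gamma(1+\mu)}\,y^{-\theta}.
\end{equation}
This is Eq.~(\ref{eq:edge}) with $c=\pi A/[\Gamma(1+\mu)\sin\pi\theta]$, which agrees with
Table~\ref{tab:constants}.
For $\mu<1$ we have $T'(0^+)=c_T$. Then $T$ is locally Lipschitz, and the jump integral in $LT$ is continuous
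across $x=0$. Letting $x\to0^+$ in $LT=-1$ gives $g(0^+)=v_cc_T$, which completes (P2).

It remains to exclude a term of $LT$ supported at $x=0$.
Let $h$ be smooth with support in $[-1,1]$, and put $h_\epsilon(x)=h(x/\epsilon)$.
The adjoint $L^*h_\epsilon$ is $O(\epsilon^{-\nu})$ for $|x|\le2\epsilon$, is $O(\epsilon|x|^{-1-\mu})$ elsewhere,
and vanishes for $|x|>R+\epsilon$. Hence $\int T\,L^*h_\epsilon\,dx=O(\epsilon^{1-\theta})\to0$.
The integral of $h_\epsilon$ against the locally integrable function $g(-x)-1$ also tends to zero.
No nonzero combination of $\delta(x)$ and its derivatives has this property for all $h$, so (P1) follows.

\subsection{Steady states: proof of (P3)}\label{ap:steady}

For given $\gdot$ and $v$, with $J=\gdot/v$,
\begin{equation}\label{eq:survival}
\Prob(\zeta>s)=\E\exp\left[-\frac v\gdot\int_0^s\lambda(vu+N_u-1)\,du\right].
\end{equation}
Since $e^{-z_0X}$ is a supermartingale, the probability that $X_u\le2$ for some $u\ge s/2$ is at most
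$e^{2z_0-\psi(z_0)s/2}$. Otherwise the block survives up to $s$ with probability at most $e^{-\lambda(1)s/2J}$.
So $\zeta$ has an exponential tail, uniformly when $v$ is bounded below and $J$ is bounded above.

By Eq.~(\ref{eq:survival}) and dominated convergence, $\E\zeta$ is continuous and strictly decreasing in $v$, and
it vanishes as $v\to\infty$. The countably many discontinuities of $\lambda$ do not matter, because $X_u$ has no
atoms. Also $\E\zeta\ge\E\tau_1\ge1/v$.
Thus $\E\zeta=1$ has exactly one solution $v$, and $v\ge v_c$.
At any fixed drift $v'>v_c$, Eq.~(\ref{eq:survival}) gives $\E\zeta\to\E\tau_1<1$ as $\gdot\to0$.
The solution therefore satisfies $v\to v_c$, and $J\to0$.

Use the same noise $N$ for all drifts. Then $\tau_1(v)\le\zeta$ and $\tau_1(v)\le\tau_1(v_c)$.
Both upper bounds have mean one, and $\E\tau_1(v)\to1$. Hence $\E|\zeta-\tau_1(v_c)|\to0$, and the steady state
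converges weakly to the quasistatic one.
The exponential tail of $\zeta$ bounds $\av{\sigma^2}$ uniformly, so $\Sigma$ and $\av{T}$ converge too.
Both states are dominated by the free occupation measure $r$. By Eq.~(\ref{eq:r}), uniformly for small $\gdot$,
\begin{equation}\label{eq:bounds}
P(\sigma)\le Ce^{z_0\sigma}/\sigma\quad(\sigma>0),\qquad
\av{e^{2z_0x}}\le e^{2z_0}/\psi(2z_0).
\end{equation}
By the first bound, the region $0<x+b<\epsilon$ contributes at most $CT(\epsilon)$ to $\av{T'(x+b)}$.
Outside this region $T'$ is continuous, and it is uniformly integrable by Eq.~(\ref{eq:growth}) and the second
bound. This gives the uniform bound on $\av{T'(x+b)}$. Weak convergence, followed by $\epsilon\to0$, gives its
limit.

\subsection{The random threshold: proof of (P4)}\label{ap:V}

We build $V$ from variables whose moments are ratios of Barnes double Gamma functions.
Such variables and their functional equations are familiar in the theory of stable
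processes~\cite{Kuznetsov,LS,JSW}. We derive the facts that we need.
For $0<m<n$ and $\mathrm{Re}\,z>-m$, let
\begin{equation}\label{eq:LK}
\Phi(z)=c_0z+\int_0^\infty(e^{-zu}-1+zu)\,
\frac{e^{-mu}-e^{-nu}}{u\,(1-e^{-u})(1-e^{-\beta u})}\,du .
\end{equation}
This has the L\'evy-Khintchine form, so $e^{\Phi(z)}=\E Y^z$ for a positive random variable $Y=Y_{m,n}$.
The weight in the integral behaves as a multiple of $u^{-2}$ at small $u$. Therefore $|\E Y^z|$ decays exponentially
in $|\mathrm{Im}\,z|$, locally uniformly in $\mathrm{Re}\,z$.

For a suitable real $c_0$ we claim that
\begin{equation}\label{eq:steps}
\frac{\E Y^{z+\beta}}{\E Y^z}=\frac{\Gamma(z+n)}{\Gamma(z+m)},\qquad
\frac{\E Y^{z+1}}{\E Y^z}=\beta^{(n-m)/\beta}\,
\frac{\Gamma\big((z+n)/\beta\big)}{\Gamma\big((z+m)/\beta\big)} .
\end{equation}
In each equation the logarithms of the two sides have the same second derivative, because
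$(\ln\Gamma)''(z)=\int_0^\infty ue^{-zu}(1-e^{-u})^{-1}du$.
Their first derivatives vanish as $z\to+\infty$, because $\Phi''\to0$.
So both equations hold up to constant factors, and we choose $c_0$ to make the first one exact.
From $\Phi''\to0$ we also get $\Phi(z+\beta)-\Phi(z)-\beta[\Phi(z+1)-\Phi(z)]\to0$.
Together with $\Gamma(z+n)/\Gamma(z+m)\simeq z^{n-m}$, this fixes the constant in the second.

Now take two independent variables and set
\begin{equation}
V=Y_{\theta+\eta,\;\beta+1}\big/\,Y_{\beta,\;\beta+1-\theta}.
\end{equation}
The function $M(z)=\E V^z$ is analytic for $-(\theta+\eta)<\mathrm{Re}\,z<\beta$.
For $-(\theta+\eta)<\mathrm{Re}\,z<0$, the first of Eqs.~(\ref{eq:steps}) gives
\begin{equation}\label{eq:recurrence}
\frac{\Gamma(-z)}{\Gamma(1-\theta-z)}\,M(z)=\frac{\Gamma(z+\theta+\eta)}{\Gamma(z+\beta+1)}\,M(z+\beta).
\end{equation}
Multiply the two sides of Eq.~(\ref{eq:identity}) by $y^{z+\theta-1}$ and integrate over $y>0$.
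The resulting Beta integrals converge absolutely in this strip, and they equal the two sides of
Eq.~(\ref{eq:recurrence}). Uniqueness of the Mellin transform proves Eq.~(\ref{eq:identity}).

By the exponential decay of $M$, the variable $V$ has the density $p(u)=(2\pi i)^{-1}\int M(z)\,u^{-z-1}dz$, where
the integral runs along a vertical line.
Equation~(\ref{eq:recurrence}) continues $M$ up to $\mathrm{Re}\,z=\beta+1/2$.
The decay is preserved, since the ratios of Gamma functions grow at most polynomially.
The only singularity met is a simple pole at $z=\beta$, with residue
$-\Gamma(1+\beta)/[\Gamma(1-\theta)\Gamma(\theta+\eta)]$.
Moving the line of integration across it gives Eq.~(\ref{eq:tail}).

Finally, let $\beta>1$. We apply the second of Eqs.~(\ref{eq:steps}) at $z=0$ to the numerator of $V$, and at $z=-1$
to its denominator. Since $\theta+\eta=\beta-\alpha$,
\begin{equation}
\E V=\beta^{(1+\alpha)/\beta}\,\frac{\Gamma(1+1/\beta)}{\Gamma(1-\alpha/\beta)}
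\times\beta^{(\theta-1)/\beta}\,\frac{\Gamma(1-1/\beta)}{\Gamma(1-\theta/\beta)}=\Lambda .
\end{equation}

\end{document}
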